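# Passive dual-downlink time-bin quantum key distribution without Doppler correction: single-pass keys and the optimal finite-size loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Satellite motion sweeps the two-photon phase of time-bin-entangled pairs through several fringes per pass. A recent study compensates this phase optically, retains 93% of the ideal asymptotic key yield, and needs three passes to obtain a finite key. We show that the optical correction can be omitted. One station uses an analyzer with $M\geq3$ output ports, and the phase trajectory is selected afterwards from the test data. We derive a closed-form key length that is composably secure against coherent attacks in the single-photon receiver model. Three ports recover 100% of the ideal asymptotic yield, even without a phase prediction. Two ports cannot exceed $\log_2\mathrm{e}-1\simeq44.3\%$ for a uniformly swept phase. For $N$ noiseless coincidences, the least possible finite-size loss is of order $(\sqrt{N/M}+N^{1/3})\log N$ bits, and no fixed test measurement does better than $N^{1/3}\log N$. Conventional reference-frame-independent receivers lose at least order $\sqrt N\log N$ bits under any security proof. For the published reference pass, the mean key length from a single pass is at least 20 bits with three ports and 30 bits with five. The published bound with ideal optical correction is $-156$ bits.

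## 1. Introduction

An entangled-photon source in orbit allows two ground stations to perform quantum key distribution (QKD) without trusting the satellite [2,3]. Time-bin encoding [4] connects such a link naturally to fiber networks. Its test measurement is interferometric, however, and responds to the line-of-sight velocity of the source [5]. Two lossy downlinks also leave very few coincidences with which to follow the phase and certify a key.

Gressani et al. [1] analyzed this configuration. In their reference pass the phase changes by about 38 rad in 270 s. They proposed a witness laser, together with an auxiliary interferometer and a gated modulator at each station, which retains 93% of the ideal asymptotic yield. Relabeling the outcomes in software retains 44%. A finite key required three passes with correction and 17 with relabeling, and they concluded that phase knowledge cannot replace optical correction. Active compensation of an emulated single link had earlier been demonstrated by Chapman et al. [6].

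An alternative is reference-frame-independent (RFI) QKD, introduced by Laing et al. [7]. It measures both $\sigma_x$ and $\sigma_y$, and a static phase then causes no asymptotic loss. Passive time-bin versions were demonstrated by Tannous et al. [8] and Giacomin et al. [9], and Vinet et al. proposed a frequency-bin version for two downlinks [10]. Tang et al. accommodate drift by sorting the data according to an estimated angle [11]. The pass of Ref. [1] supplies fewer than ten test events per radian, so the statistical cost of locating the phase is important.

Finite-key analysis has advanced in parallel. Lim et al. tightened the sampling bounds for small blocks [12], and Sidhu et al. applied them to dual downlinks [13]. Mannalath et al. used mixture martingales to tolerate a mismodeled channel [14]. Rényi privacy amplification [15] and round-by-round entropy estimators [16–18] give sharp bounds for time-dependent protocols, with each estimator fixed in advance or chosen from earlier rounds.

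To our knowledge, these works do not determine how much key a passive receiver must lose to a moving phase, or which receiver loses least. In this work we answer both questions up to constant factors in the noiseless limit. We first derive a key length that remains valid when the whole phase trajectory is fitted to the data that certify the key. The derivation combines the estimator idea of Refs. [16–18] with a description-length penalty familiar from statistics [19]. We then construct a multiport test whose finite-size loss is polynomially smaller than that of any protocol using the conventional RFI receiver, and we prove matching converse bounds. Finally, we evaluate the key length for the pass of Ref. [1]. All new numbers are evaluations of closed formulas; no simulation or experiment is reported.

## 2. Theoretical framework

### 2.1 Received time-bin state

We denote the early and late bins by $|0\rangle$ and $|1\rangle$. For matched delays, Ref. [1] shows that the only appreciable Doppler effect is a carrier phase. Up to a sign convention, the received pair is

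$$|\Phi_\Theta\rangle=\frac{|00\rangle+\mathrm e^{i\Theta}|11\rangle}{\sqrt2},\qquad \Theta(t)=\Theta_0+\tau_p\sum_{j=s,i}\omega^e_{j0}\,[\kappa_j(t)-1].\tag{1}$$

Here $\tau_p$ is the bin separation, and $\omega^e_{j0}$ and $\kappa_j$ are the carrier frequency and Doppler factor of the signal or idler link. The offset $\Theta_0$ collects the source and analyzer phases.

### 2.2 Multiport interferometric analysis and basis selection

The signal station keeps its two-port unbalanced interferometer. At the idler station, the two arms enter adjacent inputs of an $M\times M$ discrete-Fourier coupler,

$$a^\dagger(\omega)\to\frac1{\sqrt{2M}}\sum_{m=0}^{M-1}\left[1+\mathrm e^{i(\omega\tau_p+2\pi m/M)}\right]c_m^\dagger(\omega).\tag{2}$$

The case $M=3$ needs one additional detector. It uses the symmetric coupler known from passive interferometric sensing [20] and realizes a trine measurement [21].

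Let $\sigma(\vartheta)=\sigma_x\cos\vartheta+\sigma_y\sin\vartheta$. Summed over ports, the outer time slots have measurement operators $\frac12|0\rangle\langle0|$ and $\frac12|1\rangle\langle1|$. The central slot of port $m$ has operator $[1+\sigma(2\pi m/M)]/(2M)$. Each station therefore selects its basis with probability $1/2$, independently of the state.

A coincidence is a *key round* if both slots are outer and a *test round* if both are central. Each case has probability $1/4$, and the other rounds are discarded. We write $\mathcal Z$ and $\mathcal X$ for the sets of key and test rounds, and $N_Z=|\mathcal Z|$. In a test round, signal port $a\in\{0,1\}$ and idler port $m$ correspond to the operator and angle

$$T_{am}=\frac{[1+(-1)^a\sigma_x]\otimes[1+\sigma(2\pi m/M)]}{2M},\qquad \varphi_{am}=\frac{2\pi m}{M}+\pi a.\tag{3}$$

Without an attack the rounds are independent. Round $k$ has phase $\Theta_k$ and test statistics

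$$P_k(a,m)=\frac{1+V_k\cos(\varphi_{am}-\Theta_k)}{2M},\qquad V_k=1-2E_k^X,\tag{4}$$

where $E^X_k$ is the phase-basis error rate that ideal optical correction would give. We use Eq. (4) only to predict performance.

### 2.3 Security model

We assume trusted analyzers, an efficiency independent of slot and port, and at most one photon per receiver and frame, confined to the two nominal bins. Background counts are attributed to the channel.

Loss can then be placed before the analyzers. Conditioned on the frames that give coincidences, the stations hold $N$ qubit pairs in an arbitrary joint state with the eavesdropper. As in Ref. [1], the key is taken from the time basis only.

A protocol is $\varepsilon_{\rm cor}$-correct if the two keys differ with probability at most $\varepsilon_{\rm cor}$. It is $\varepsilon_{\rm sec}$-secret if replacing the signal station's key by an independent uniform string of the same length changes its joint state with the eavesdropper by at most $\varepsilon_{\rm sec}$ in trace distance. Both conditions must hold for every input state. An abort counts as length zero.

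## 3. Retrospective phase tracking

### 3.1 Scores and phase hypotheses

A *score* is a strictly positive function

$$g(\varphi)=\sum_{\nu=0}^{M-2}\hat g_\nu\cos\nu\varphi,\qquad\text{with}\quad G_e=\hat g_0+(-1)^e\,\hat g_1/2<2\quad(e=0,1).\tag{5}$$

For every angle $\theta$ it satisfies (Appendix A)

$$\sum_{a,m}g(\varphi_{am}-\theta)\,T_{am}=G_0\Pi_0(\theta)+G_1\Pi_1(\theta),\qquad \Pi_e(\theta)=\frac{1+(-1)^e\sigma_x\otimes\sigma(\theta)}2.\tag{6}$$

The projector $\Pi_1(\theta)$ is the error event of an analyzer optically corrected to phase $\theta$. The fixed receiver thus tests every $\theta$ at once. Harmonics $2,\dots,M-2$ do not appear on the right-hand side, so they can be chosen freely to reduce statistical fluctuations.

A *hypothesis* assigns an angle $\theta_k$ and a score $g_k$ to every round. The stations agree on a list of $J$ hypotheses and a number $\gamma\geq2$. These may depend on the ephemeris and on which frames gave coincidences, but not on the slots or ports.

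### 3.2 Finite-key length

The stations announce their bases and the test outcomes, which give the angles $\varphi_k$. For each hypothesis $j$ they compute

$$S_j=\sum_{k\in\mathcal Z}r_k+\gamma\sum_{k\in\mathcal X}\log_2g_k(\varphi_k-\theta_k),\qquad r_k=1-\log_2\sum_{e=0,1}(2-G_{k,e})^{-\gamma}.\tag{7}$$

They reconcile the time-basis bits using at most $2^{\lambda_{\rm EC}}$ possible transcripts, where $\lambda_{\rm EC}$ may depend on the announcements. They compare a two-universal hash of $\lceil\log_2(1/\varepsilon_{\rm cor})\rceil$ bits and abort on disagreement. Otherwise, a random Toeplitz matrix compresses the string to

$$\boxed{\ \ell=\max\Big\{0,\ \big\lceil\max_jS_j-\gamma\Lambda-\lambda\big\rceil\Big\}\ }\tag{8}$$

bits, where

$$\Lambda=\log_2(J/\varepsilon_{\rm sec}),\qquad\lambda=\lambda_{\rm EC}+\lceil\log_2(1/\varepsilon_{\rm cor})\rceil.$$

**In the model of Sec. 2.3, this protocol is $\varepsilon_{\rm sec}$-secret and $\varepsilon_{\rm cor}$-correct for every $N$.** The proof is in Appendix A. It does not assume that any hypothesis is true. Choosing the best trajectory in hindsight costs $\gamma\log_2J$ bits, and no test data are set aside for phase estimation.

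The proof uses the test measurement only through Eq. (6). It therefore also covers an optically corrected two-port receiver, with $\theta_k=0$ and scores $G_0$ for equal ports and $G_1$ for unequal ports.

## 4. Doppler-induced key loss and port-number requirements

### 4.1 Asymptotic yield with three ports

Let $0<E_k^X\leq1/2$, $b_k=\ln[(1-E_k^X)/E_k^X]\leq b$, and $\gamma\geq\max\{2,4b\}$. For any $M\geq3$ we may use

$$g_k(\varphi)=1-(\mathrm e^{b_k/\gamma}-1)\left(\tfrac12-\cos\varphi\right).\tag{9}$$

If some hypothesis lies within $\eta$ of the true phase in every round, Appendix B gives

$$\mathbb E\,\ell\ \geq\ \frac14\sum_{k=1}^N\left[1-H_2(E_k^X)\right]-\mathbb E\,\lambda-0.1\,Nb\eta^2-\frac{1.5\,Nb^2}{\gamma}-\gamma\Lambda,\tag{10}$$

where $H_2$ is the binary entropy. Apart from the verification hash, the first two terms are the ideal yield of Ref. [1]. For fixed $b$, the remaining terms are sublinear in $N$:

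- With an exact ephemeris, $J=1$ and $\gamma\propto\sqrt N$ give a loss of $O(N^{1/2})$.
- If only a bound on $|\dot\Theta|$ over a window of fixed duration is known, the list constructed in Appendix B gives a loss of $O(N^{3/5})$.

Both cases recover the full ideal yield, as the RFI principle suggests. The second also covers drift of the pump and interferometer phases, which the witness field of Ref. [1] does not track.

### 4.2 Limit of the two-port receiver

To isolate the cost of the moving phase, we now set $V_k=1$ and assume no time-basis errors. We model a pass covering many fringes by independent, uniformly distributed phases $\Theta_k$ known to all parties. We fix $\varepsilon_{\rm sec}$ and $\varepsilon_{\rm cor}$ with $\varepsilon=\varepsilon_{\rm sec}+\varepsilon_{\rm cor}\leq1/10$ and define the least possible loss

$$\mathcal D_M(N)=\inf\ \mathbb E\max\{0,N_Z-\ell\}.\tag{11}$$

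The infimum covers all secure post-processing protocols, including two-way protocols, in which the bases and the outcomes of non-key rounds are treated as public. Appendix C proves

$$\mathcal D_2(N)\ \geq\ [1-\varepsilon-o(1)]\,(2-\log_2\mathrm e)\,\frac N4.\tag{12}$$

For small $\varepsilon$, two uncorrected ports therefore retain at most the fraction $\log_2\mathrm e-1\simeq0.443$ of the ideal yield. This explains the 44% found numerically for relabeling in Ref. [1]. Better post-processing cannot remove that limit, whereas a third port does.

### 4.3 Optimal finite-size loss

For $2\leq d\leq M-1$, we build a score from the Fejér kernel,

$$F_d(\psi)=\frac{1-\cos d\psi}{d\,(1-\cos\psi)},\qquad \xi_d(\varphi)=\frac{d\,F_d(\varphi-\pi)-1}{2(d-1)},\qquad g=1-x\,\xi_d.\tag{13}$$

The function $\xi_d$ is an unbiased estimator of the corrected analyzer's error rate. It is concentrated on the ports that are nearly dark at the current phase, so its variance falls as $1/d$.

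Take $x=\min\{1/(d+1),\sqrt{d\Lambda/N}\}$ and $\gamma=2\ln N/x$. For every $N\geq2$ and every phase sequence contained in the list, Appendix B gives

$$\mathbb E\max\{0,N_Z-\ell\}\ \leq\ 6\ln N\,\max\left\{(d+1)\Lambda,\ \sqrt{N\Lambda/d}\right\}+\lambda+2.\tag{14}$$

The choice $J=1$ and $d=\min\{M-1,\lceil N^{1/3}\rceil\}$ is optimal in order. Together with the converse in Appendix C, it shows that **there are positive constants $c_1,c_2$, depending only on the security parameters, such that for all sufficiently large $N$ and all $M\geq3$,**

$$\boxed{\ c_1\Big(\sqrt{N/M}+N^{1/3}\Big)\ln N\ \leq\ \mathcal D_M(N)\ \leq\ c_2\Big(\sqrt{N/M}+N^{1/3}\Big)\ln N.\ }\tag{15}$$

The converse extends beyond multiport couplers. Replace Eq. (3) by any measurement on the pair that is the same in all test rounds, even one designed for the given $N$. The loss still satisfies

$$\mathcal D(N)\geq c_1N^{1/3}\ln N.\tag{16}$$

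The conventional RFI receiver, with equally likely $\sigma_x$ and $\sigma_y$ settings at one or both stations, obeys the lower bound for $M=4$. Its loss exceeds that of the multiport scheme by a factor of order $N^{1/6}$, whichever security proof is used. Table 1 collects these results.

**Table 1.** Loss of key on a noiseless channel with a uniformly swept phase.

| Receiver | Loss (bits) |
|---|---|
| Two ports, uncorrected | $\gtrsim0.557\,N/4$ |
| Conventional RFI, any post-processing | at least of order $N^{1/2}\ln N$ |
| $M\sim N^{1/3}$ ports with Eq. (13) | of order $N^{1/3}\ln N$ |
| Any fixed test measurement | at least of order $N^{1/3}\ln N$ |
| Ideal lossless optical correction | $O(\ln N)$ |

Exact knowledge of the orbit is not needed to reach the exponent $1/3$. If the trajectory is a Lipschitz function of finitely many unknown bounded parameters, Eq. (14) holds to within one bit with $\Lambda=O(\ln N)$ (Appendix B).

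## 5. QKD performance with and without optical correction

### 5.1 Single-pass performance

We adopt the parameters of orbit no. 9 in Ref. [1]: $\varepsilon_{\rm sec}=10^{-9}$, $\varepsilon_{\rm cor}=10^{-12}$, and a mean error rate of 0.024% in each basis, with a maximum of 0.086%. The ideal asymptotic yield of 325 bits implies at least that many expected key rounds, so we take $n=N/4=325$. With the reconciliation efficiency of Ref. [1], $\lambda_{\rm EC}=\lceil1.22\,nH_2(0.00024)\rceil$.

Table 2 lists lower bounds on the mean of Eq. (8). They hold for every phase trajectory that the ephemeris predicts, up to an unknown constant offset where indicated. Appendix D gives the scores and the arithmetic.

**Table 2.** Finite-key length in bits. The first two rows evaluate the unclamped bound of Ref. [1] at the expected counts.

| Receiver | Analysis | $n=325$ | $n=2500$ |
|---|---|---:|---:|
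| Two ports, relabeled parity | Ref. [1] | $-172$ | 75 |
| Ideal optical correction | Ref. [1] | $-156$ | 904 |
| Three ports, passive | Eq. (8) | **20** | **1493** |
| Three ports, passive, unknown $\Theta_0$ | Eq. (8) | 5 | 1414 |
| Five ports, passive | Eq. (8) | **30** | **1634** |
| Ideal optical correction | Eq. (8) | 125 | 2190 |

The passive receiver gives a positive mean key length from one pass, even without the zero-Doppler phase calibration. Sharper sampling inequalities alone do not reach the calibrated passive values. With 325 key and 325 test rounds, bounds of the form used in Refs. [12,13] give at most 7 bits, even with ideal correction, no observed errors and exact hypergeometric tails (Appendix D).

The last row separates the effect of the analysis from that of the hardware. Under the same analysis, lossless ideal correction remains better than passive detection. At $n=325$, its advantage over the three-port bound disappears if the correction optics add 2.7 dB of loss over the two stations together.

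### 5.2 Accumulation over successive passes

The column $n=2500$ serves as a proxy for the 18-pass block of Ref. [1]. At this size and the error rates above, the formula of Ref. [1] reproduces its reported 8% ratio between relabeling and ideal correction. The three-port and five-port receivers give about 1.65 and 1.8 times the ideally corrected length from that formula. The corresponding factor reported for the witness-field scheme is 0.95.

## 6. Discussion and limitations

The scheme replaces the witness laser, auxiliary interferometers and gated modulators by a different coupler and $M-2$ more detectors. The analyzer delays must still be matched, and the coupler must realize Eq. (2). We have not modeled coupler imbalance, excess loss, or the dark counts of the added detectors.

Security is proved for the single-photon model of Sec. 2.3. Threshold detectors exposed to multiphoton pulses or to light outside the nominal bins require an additional argument, which we do not supply. The performance figures also inherit the neglect of multipair emission in Ref. [1].

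The single-pass keys are short and would not survive a substantially higher error rate. Their length fluctuates, and some passes give no key. The two-bit reconciliation allowance at $n=325$ follows the accounting of Ref. [1] and is too small for a real code. With no reconciliation, verification fails with probability at most 7.8%. A single-error-correcting Hamming syndrome would instead cost seven more bits.

Equation (15) describes a noiseless channel and a key drawn from the time basis. We do not claim the exponent $1/3$ at a fixed nonzero error rate as $N\to\infty$, and we have not optimized the constants. The gap between fixed and aligned measurements has a counterpart in the tomography of nearly pure states, where adaptivity also changes the scaling [22].

## 7. Conclusions

Dual-downlink time-bin QKD does not require optical Doppler correction. A three-port analyzer at one station, followed by a retrospective phase fit, recovers the ideal asymptotic yield and gives a positive mean key length from one reference pass. Two uncorrected ports are limited to about 44.3% of that yield. Additional ports reduce the noiseless finite-size loss from order $\sqrt N\log N$, which conventional RFI receivers cannot improve, to order $N^{1/3}\log N$, which no fixed test measurement can improve.

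## Appendix A. Security of the finite-key length

### A.1 Score identity

For fixed $a$, the operator $g(\vartheta+\pi a-\theta)[1+\sigma(\vartheta)]$ is a trigonometric polynomial in $\vartheta$ of degree at most $M-1$. Its average over $M$ equally spaced points therefore equals its average over the circle, which is

$$\hat g_0+(-1)^a\,\hat g_1\,\sigma(\theta)/2.$$

Tensoring with $[1+(-1)^a\sigma_x]/2$ and summing over $a$ gives $\hat g_0+\hat g_1\,\sigma_x\otimes\sigma(\theta)/2$. This is Eq. (6).

### A.2 Entropic tools

Set $\alpha=\gamma/(\gamma-1)\in(1,2]$ and $\beta=\gamma/(\gamma+1)$, so that $1/\alpha+1/\beta=2$. Let $\widetilde H_\alpha$ be the optimized sandwiched conditional Rényi entropy, and let $\mathcal E$ be the eavesdropper's system. We use three published facts.

1. **Privacy amplification [15].** Hash a classical string $Z$ to $\ell$ bits with a family of collision probability $2^{-\ell}$. The mean trace distance from an ideal key is at most $2^{[\ell-2-\widetilde H_\alpha(Z|\mathcal E)]/\gamma}$.

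2. **Classical side information [23].** For a classical register $W$,
$$\sum_wP(w)\,2^{-\widetilde H_\alpha(Z|\mathcal E)_w/\gamma}=2^{-\widetilde H_\alpha(Z|\mathcal EW)/\gamma}\leq|W|^{1/\gamma}\,2^{-\widetilde H_\alpha(Z|\mathcal E)/\gamma}.$$

3. **Uncertainty relation [24].** Let $Z$ and $X$ result from measuring $N_Z$ qubits in the $\sigma_z$ or $\sigma_x$ basis, and let $B$ and $\mathcal E$ be two further systems. Then $\widetilde H_\alpha(Z|\mathcal E)+\widetilde H_\beta(X|B)\geq N_Z$. Both entropies obey data processing.

### A.3 Secrecy bound

Correctness follows from the verification hash. For secrecy, let $c$ denote the announced bases and test outcomes. It determines $\mathcal Z$, $\lambda$ and $\ell$. Let $\Delta(c)$ be the trace distance from an ideal key conditioned on $c$. It vanishes when $\ell=0$, so suppose $\ell>0$.

Let $W$ contain the reconciliation transcript, the verification hash and the accept bit, so that $|W|\leq2^{\lambda+1}$. Independent public seeds are included in $\mathcal E$. Applying fact 1 to every accepting value of $W$, and then fact 2, gives

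$$\Delta(c)\leq2^{[\ell-1+\lambda-\widetilde H_\alpha(Z|\mathcal E)_c]/\gamma}.\tag{17}$$

Fix a hypothesis $j$. On the state conditioned on $c$, consider measuring $\sigma_x$ on the signal and $\sigma(\theta_k)$ on the idler in every key round. Let $P_j(\mathbf e|c)$ be the distribution of the string of disagreements. Its $k$th bit is described by the projectors $\Pi_e(\theta_k)$. Fact 3 and data processing give

$$\widetilde H_\alpha(Z|\mathcal E)_c\geq N_Z-\widetilde H_\beta(\mathbf e).$$

For any strictly positive distribution $Q$, Hölder's inequality and $\beta/\gamma=1-\beta$ give

$$\sum_{\mathbf e}P_j^\beta=\sum_{\mathbf e}\big(P_jQ^{-1/\gamma}\big)^\beta Q^{1-\beta}\leq\Big(\sum_{\mathbf e}P_jQ^{-1/\gamma}\Big)^\beta.$$

Equivalently, $2^{\widetilde H_\beta(\mathbf e)/\gamma}\leq\sum_{\mathbf e}P_jQ^{-1/\gamma}$. We choose

$$Q(\mathbf e)=\prod_{k\in\mathcal Z}2^{r_k-1}(2-G_{k,e_k})^{-\gamma},$$

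which is normalized by Eq. (7).

For the maximizing hypothesis, Eq. (8) implies $\ell-1+\lambda\leq S_j-\gamma\Lambda$. Substitution in Eq. (17) gives $\Delta(c)\leq(\varepsilon_{\rm sec}/J)\,Y_j(c)$, where

$$Y_j(c)=\prod_{k\in\mathcal X}g_k(\varphi_k-\theta_k)\ \sum_{\mathbf e}P_j(\mathbf e|c)\prod_{k\in\mathcal Z}(2-G_{k,e_k}).$$

Every $Y_j$ is nonnegative. Hence, for all $c$,

$$\Delta(c)\leq\frac{\varepsilon_{\rm sec}}J\sum_{j=1}^JY_j(c).\tag{18}$$

Each term now refers to a fixed hypothesis and can be averaged separately. It does not matter that the measurements for different $j$ are incompatible. For an arbitrary $N$-pair state $\rho$, Eq. (6) yields

$$\mathbb E\,Y_j=\operatorname{Tr}\,\rho\bigotimes_{k=1}^N\left[\frac12+\frac14\sum_eG_{k,e}\Pi_e(\theta_k)+\frac14\sum_e(2-G_{k,e})\Pi_e(\theta_k)\right]=1.\tag{19}$$

The three terms correspond to discarded, test and key rounds, and their sum is the identity. Averaging Eq. (18) gives $\mathbb E\,\Delta\leq\varepsilon_{\rm sec}$. This holds for every set of coincidence frames, and hence also on average over that set.

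## Appendix B. Expected key length

We use $\ln(1-y)\geq-y-y^2$ for $|y|\leq1/2$ throughout.

### B.1 Three-port yield

Write Eq. (9) as $g_k=1-x_k\xi$, with $\xi=\frac12-\cos\varphi$. Then $G_0=1$, $G_1=1-x_k$, and $r_k=1+\log_2(1-E_k^X)$.

Since $u=b_k/\gamma\leq1/4$, we have $x_k\leq u+0.55u^2<1/3$ and $x_k^2\leq1.3u^2$. Also $|\xi|\leq3/2$, and Eq. (4) gives

$$\mathbb E\,\xi(\varphi_k-\theta_k)=\tfrac12\left[1-V_k\cos(\Theta_k-\theta_k)\right]\leq E_k^X+\eta^2/4.$$

This mean lies in $[0,1]$. It follows that

$$\gamma\,\mathbb E\ln g_k\geq-b_kE_k^X-b\eta^2/4-4b^2/\gamma.$$

Finally, $r_k-b_kE^X_k/\ln2=1-H_2(E_k^X)$. Weighting key and test rounds by $1/4$ and summing proves Eq. (10).

### B.2 Unknown trajectory

Suppose $|\dot\Theta|\leq\Omega$ over a window of duration $T$, and let $2\pi/\eta$ be an integer. Divide the window into $K=\lceil2\Omega T/\eta\rceil$ equal intervals. On each interval, approximate $\Theta$ by its initial value rounded to the nearest multiple of $\eta$.

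The error is at most $\eta$, and consecutive values differ by $0$ or $\pm\eta$. A list of $J\leq(2\pi/\eta)3^K$ hypotheses therefore suffices. Taking $\eta\propto N^{-1/5}$ and $\gamma\propto N^{2/5}$ makes each of the last three terms of Eq. (10) $O(N^{3/5})$. Since $S_j$ is additive over intervals, its maximum can be found by dynamic programming.

### B.3 Multiport score

The Fejér kernel has the expansion

$$F_d(\psi)=1+2\sum_{\nu=1}^{d-1}(1-\nu/d)\cos\nu\psi,$$

and $0\leq F_d\leq d$. Thus $\xi_d$ has degree $d-1\leq M-2$, begins with $\frac12-\cos\varphi$, and satisfies $|\xi_d|\leq(d+1)/2$. Equation (13) is therefore a score with $G_0=1$, $G_1=1-x$ and $|x\xi_d|\leq1/2$.

For the true hypothesis, Eq. (6) gives $\mathbb E\,\xi_d=0$, or $\mathbb E\,F_d=1/d$. Given $a$, the angle $\psi=\varphi-\Theta-\pi$ takes $M$ equally spaced values with probabilities $(1-\cos\psi)/M$. Since $|\xi_d|\leq|F_d-1/d|$,

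$$\mathbb E\,\xi_d^2\leq\mathbb E\,F_d^2=\frac1M\sum_mF_d(\psi_m)\frac{1-\cos d\psi_m}{d}\leq\frac2d.\tag{20}$$

Put $U=\sum_{k\in\mathcal X}(x\xi_d+x^2\xi_d^2)$, so that $-\sum_{k\in\mathcal X}\ln g\leq U$. Independence, $x^2\leq d\Lambda/N$ and $\Lambda\geq1$ give

$$\mathbb E|U|\leq x\sqrt{\frac N{2d}}+\frac{x^2N}{2d}\leq\sqrt{\frac\Lambda2}+\frac\Lambda2\leq1.21\,\Lambda.$$

Moreover $(1+x)^{-\gamma}\leq\mathrm e^{-\gamma x/2}=1/N$, so $N_Z(1-r)<2$. Equation (8) then implies

$$\mathbb E\max\{0,N_Z-\ell\}\leq2+\lambda+\gamma\Lambda\,(1+1.21/\ln2)\leq2+\lambda+3\gamma\Lambda.$$

This is Eq. (14). The stated choice of $d$, with $\lambda_{\rm EC}=0$, gives the upper bound in Eq. (15).

For a Lipschitz family with finitely many bounded parameters, a list of polynomial size approximates every trajectory to within $N^{-2}$. Such an error changes the distribution of all outcomes by at most $1/(2N)$ in total variation. The loss lies in $[0,N]$, so its mean changes by less than one bit.

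For ideal optical correction, the choice $G_0=1$, $G_1=1/2$ and $\gamma=4\ln N$ gives the last row of Table 1.

## Appendix C. Converse bounds

### C.1 Key length under a dephasing attack

Let the eavesdropper send independent pairs in the states

$$\rho_k=(1-\delta_k)|\Phi_{\chi_k}\rangle\langle\Phi_{\chi_k}|+\delta_k|\Phi_{\chi_k+\pi}\rangle\langle\Phi_{\chi_k+\pi}|\tag{21}$$

and keep their purifications. The outcome statistics of key and discarded rounds are the same as without an attack.

Let $e_k$ be independent bits with distributions $p_k(1)=\delta_k$, and define $I=-\sum_{k\in\mathcal Z}\log_2p_k(e_k)$. We claim that, for every secure protocol and all real $D$ and $s$,

$$\Pr[\ell\geq N_Z-D]\leq\varepsilon+\sqrt{\Pr[I<s]+2^{D-s}}.\tag{22}$$

We use the privacy test of Refs. [25,26]. Suppose local operations and public communication turn $\rho$, purified by the eavesdropper, into a state with squared fidelity $F$ to an ideal $K$-bit key. Then there is an operator $0\leq T\leq1$ with $\operatorname{Tr}T\rho\geq F$ and $\operatorname{Tr}T\rho'\leq2^{-K}$ for every separable $\rho'$.

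Condition on the phases and on the bases and non-key outcomes, collectively denoted by $c$. The key rounds remain in the state $\rho=\bigotimes_{k\in\mathcal Z}\rho_k$. Put $K=\max\{0,\lceil N_Z-D\rceil\}$. Truncate the keys to $K$ bits when $\ell\geq K$, and output zeros otherwise.

Let $q_c=\Pr[\ell\geq K\,|\,c]$, and let $\varepsilon_c$ be the conditional distance from the ideal protocol, so that $\mathbb E\,\varepsilon_c\leq\varepsilon$. The output lies within trace distance $1-q_c+\varepsilon_c$ of an ideal $K$-bit key. Hence $\sqrt F\geq q_c-\varepsilon_c$.

Take the separable state

$$\rho'=\left[\tfrac12\big(|00\rangle\langle00|+|11\rangle\langle11|\big)\right]^{\otimes N_Z}.$$

The vectors $\bigotimes_k|\Phi_{\chi_k+\pi e_k}\rangle$ diagonalize both $\rho$ and $\rho'$, with eigenvalues $2^{-I}$ and $2^{-N_Z}$. Splitting them according to whether $I<s$ gives

$$F\leq\Pr[I<s\,|\,c]+2^{N_Z-s}\operatorname{Tr}T\rho'\leq\Pr[I<s\,|\,c]+2^{D-s}.$$

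Averaging over $c$ and using the concavity of the square root proves Eq. (22).

### C.2 Two ports

Choose $\chi_k=0$ and $\delta_k=\sin^2(\Theta_k/2)$. For $M=2$ every test angle is $0$ or $\pi$ modulo $2\pi$, so this attack reproduces Eq. (4) exactly.

The variable $I$ has variance $O(N)$ and mean $N\bar h/4$, where $\bar h$ is the average of $H_2(\sin^2(\Theta/2))$. The Fourier series $\ln(1+\cos\Theta)=-\ln2+2\cos\Theta-\cos2\Theta+\cdots$ gives

$$1-\bar h=\int_0^{2\pi}\frac{d\Theta}{2\pi}(1+\cos\Theta)\log_2(1+\cos\Theta)=\log_2\mathrm e-1.$$

Set $s=N\bar h/4-N^{2/3}$ and $D=s-N^{2/3}$. By Chebyshev's inequality and Eq. (22), the loss exceeds $D$ with probability at least $1-\varepsilon-o(1)$. This proves Eq. (12).

### C.3 Weak attacks on a fixed measurement

We now take $\chi_k=\Theta_k$ and compare the data, including the phases, with and without the attack. The squared Hellinger distance $\mathsf h^2=\sum(\sqrt P-\sqrt{P'})^2$ is subadditive over independent rounds, and the total variation distance is at most $\mathsf h$.

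*Arbitrary test measurement.* Set $\delta_k=\delta\leq1/2$. Restrict each measurement operator to the span of $|00\rangle$ and $|11\rangle$. Outcome $y$ then has probability $w_yu_y$, where

$$u_y=1+v_y\cos(\varphi_y-\Theta),\qquad0\leq v_y\leq1,\qquad\sum_yw_y=1.$$

The attack replaces $u_y$ by $u'_y=(1-2\delta)u_y+2\delta$. Therefore

$$\big(\sqrt{u_y}-\sqrt{u_y'}\big)^2\leq\frac{(u_y-u_y')^2}{u_y+u_y'}\leq\frac{4\delta^2}{u_y+2\delta}.$$

The average of the last expression over $\Theta$ is

$$\frac{4\delta^2}{\sqrt{(1+2\delta)^2-v_y^2}}\leq2\delta^{3/2}.$$

For the whole block, $\mathsf h^2\leq N\delta^{3/2}/2$. Thus $\mathsf h\leq1/4$ when

$$\delta=\tfrac14N^{-2/3}.\tag{23}$$

*Receiver with $M$ ports.* All test angles are multiples of $\pi/M$. Set $\delta_k=\delta$ when $\Theta_k$ is at least $\pi/(4M)$ from every such multiple, which has probability $1/2$. Set $\delta_k=0$ otherwise.

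For an attacked test round and fixed $a$, write $\psi_m=\varphi_{am}-\Theta-\pi$. The identity $\sum_{m=0}^{M-1}\csc^2(z+\pi m/M)=M^2\csc^2Mz$ bounds the squared Hellinger distance of this round by

$$\frac1M\sum_m\frac{4\delta^2}{1-\cos\psi_m}=\frac{2M\delta^2}{\sin^2(M\psi_0/2)}\leq\frac{2M\delta^2}{\sin^2(\pi/8)}<14M\delta^2.$$

For the whole block, $\mathsf h^2\leq14NM\delta^2/8$. Thus $\mathsf h\leq1/4$ when

$$\delta=\frac1{6\sqrt{NM}}.\tag{24}$$

Measuring $\sigma_x$ and $\sigma_y$ at one station is the case $M=4$. If both stations do so, the distribution conditioned on the signal outcome is again that of $M=4$, and the same bound applies.

### C.4 Resulting loss

In either attack, the number $B$ of key rounds with $e_k=1$ is binomial with mean $\mu\geq N\delta/8$, and $I\geq B\log_2(1/\delta)$. Choose $s=(\mu/2)\log_2(1/\delta)$ and $D=s/2$. Chebyshev's inequality gives $\Pr[I<s]\leq4/\mu$.

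Removing the attack changes the probability of any event determined by the stations' data by at most $1/4$. On the undisturbed channel, Eq. (22) therefore gives

$$\Pr[\ell\geq N_Z-D]\leq\tfrac14+\varepsilon+\sqrt{4/\mu+2^{-s/2}}\leq\tfrac12$$

once $N\delta$ exceeds an absolute constant. The mean loss is then at least

$$\frac D2\geq\frac{N\delta}{64}\log_2\frac1\delta.\tag{25}$$

Inserting Eq. (23) proves Eq. (16). For $M\leq N^{1/3}$, inserting Eq. (24) gives a lower bound of order $\sqrt{N/M}\ln N$, uniformly in $M$. For larger $M$, that term is dominated by Eq. (16). This proves the lower bound in Eq. (15).

## Appendix D. Evaluation of the finite-key examples

For $M=3$ and $M=5$ we use scores of the form

$$g(\varphi)=A\prod_y|1+y\,\mathrm e^{i\varphi}|^2,$$

with one or two real numbers $|y|<1$, respectively. The test angle takes $L=2M$ equally spaced values. We expand

$$\ln|1+y\,\mathrm e^{i\varphi}|^2=-2\sum_{\nu\geq1}\frac{(-y)^\nu}{\nu}\cos\nu\varphi.$$

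Only harmonics $\nu\equiv0,\pm1\pmod L$ survive the average over Eq. (4). For a phase error $\eta=\Theta-\theta$, this gives

$$\mathbb E\ln g\geq\ln A+V\cos\eta\sum_yy-\zeta,\tag{26}$$

$$\zeta=\sum_y\sum_{q\geq1}\left|V\mathrm e^{-i\eta}\frac{y^{qL-1}}{qL-1}-\frac{2y^{qL}}{qL}+V\mathrm e^{i\eta}\frac{y^{qL+1}}{qL+1}\right|.$$

We bound $\zeta$ uniformly for $0.998\leq V\leq1$. The rest of Eq. (26) is linear in $V$, so the pass average $V=0.99952$ may be used. For an unknown offset, the list contains $J$ equally spaced offsets, one of which has $|\eta|\leq\pi/J$.

With $R=r+\gamma\,\mathbb E\log_2g$, Eq. (8) gives $\mathbb E\,\ell\geq nR-\gamma\Lambda-\lambda$. Here $\lambda=42$ for $n=325$ and $\lambda=50$ for $n=2500$. Table 3 lists the remaining quantities. For the corrected receiver, $\mathbb E\log_2g=0.99976\log_2G_0+0.00024\log_2G_1$.

**Table 3.** Parameters used for Table 2.

| $n$ | Receiver | $J$ | $\gamma$ | $A$ | $y$ | $G_0,\ G_1$ | $\zeta\leq$ | $R\geq$ | $\gamma\Lambda$ |
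|---|---|---|---|---|---|---|---|---|---|
| 325 | $M=3$ | 1 | 2 | 0.7 | 0.4 | 1.092, 0.532 | 0.001 | 0.3757 | 59.8 |
| 325 | $M=3$ | 16 | 2 | 0.7 | 0.4 | 1.092, 0.532 | 0.001 | 0.3535 | 67.8 |
| 325 | $M=5$ | 1 | 2 | 0.6 | 0.8, −0.25 | 1.0695, 0.5415 | 0.0013 | 0.4080 | 59.8 |
| 325 | corrected | 1 | 2 | – | – | 1.1, 0.01 | – | 0.6992 | 59.8 |
| 2500 | $M=3$ | 1 | 12 | 0.89 | 0.125 | 1.015156, 0.792656 | $10^{-5}$ | 0.7608 | 358.8 |
| 2500 | $M=3$ | 64 | 12 | 0.89 | 0.125 | 1.015156, 0.792656 | $10^{-5}$ | 0.7582 | 430.8 |
| 2500 | $M=5$ | 1 | 10 | 0.82 | 0.4, −0.2 | 1.008928, 0.707168 | $2\times10^{-5}$ | 0.7935 | 299.0 |
| 2500 | corrected | 1 | 6 | – | – | 1, 0.02 | – | 0.9681 | 179.4 |

For the comparison in Sec. 5.1, the bounds of Refs. [12,13] certify at most

$$n[1-H_2(q)]-2\log_2\frac1{2\varepsilon_{\rm sec}}-\lambda$$

bits. Here $q\leq1/2$ must bound the phase-error rate of the key rounds, except with probability at most $\varepsilon_{\rm sec}^2/4<2^{-61.7}$. If 57 of the 650 positions carry errors, all of them avoid the 325 test positions with probability

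$$\prod_{i=0}^{56}\frac{325-i}{650-i}\geq2^{-57}\exp\left(-\frac{1596}{538}\right)>2^{-61.3}.$$

Any valid sampling inequality must therefore have $q\geq57/325$. The certified length is then at most $107.3-57.8-42<8$ bits.

## References

1. S. Gressani, L. Furfaro, E. Kerstel, and J.-M. Merolla, "Doppler effect on dual-downlink time-bin quantum key distribution and a proposed ephemeris-assisted witness-field correction," arXiv:2611.24369 (2026).
2. C. H. Bennett, G. Brassard, and N. D. Mermin, Phys. Rev. Lett. **68**, 557 (1992).
3. J. Yin et al., Nature **582**, 501 (2020).
4. J. Brendel, N. Gisin, W. Tittel, and H. Zbinden, Phys. Rev. Lett. **82**, 2594 (1999).
5. G. Vallone et al., Phys. Rev. Lett. **116**, 253601 (2016).
6. J. C. Chapman, C. C. W. Lim, and P. G. Kwiat, Phys. Rev. Applied **18**, 044027 (2022).
7. A. Laing, V. Scarani, J. G. Rarity, and J. L. O'Brien, Phys. Rev. A **82**, 012304 (2010).
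8. R. Tannous et al. (2025), on reference-frame-independent time-bin QKD over moving free-space links, as cited in Ref. [1].
9. M. Giacomin, F. B. L. Santagiustina, G. Vallone, P. Villoresi, and C. Agnesi, "A passive and self-characterizing cross-encoded receiver for reference-frame-independent quantum key distribution," arXiv:2408.17304 (2024).
10. S. Vinet et al. (2026), on passive time-resolved measurement of frequency-bin entanglement, as cited in Ref. [1].
11. B.-Y. Tang et al., "Free-running long-distance reference-frame-independent quantum key distribution," arXiv:2104.01155 (2021).
12. C. C.-W. Lim, F. Xu, J.-W. Pan, and A. Ekert, Phys. Rev. Lett. **126**, 100501 (2021).
13. J. S. Sidhu et al., "Operational performance of finite-key entanglement-based satellite quantum key distribution," arXiv:2602.11833 (2026).
14. V. Mannalath, V. Zapatero, K. Tamaki, and M. Curty, "Quantum key distribution beyond stationary channels," arXiv:2607.17690 (2026).
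15. F. Dupuis, "Privacy amplification and decoupling without smoothing," arXiv:2105.05342 (2021).
16. Y. Zhang, H. Fu, and E. Knill, Phys. Rev. Research **2**, 013016 (2020).
17. O. Fawzi, J. Kochanowski, C. Rouzé, and T. Van Himbeeck, "Additivity and chain rules for quantum entropies via multi-index Schatten norms," arXiv:2502.01611 (2025).
18. A. Arqand and E. Y.-Z. Tan, "Marginal-constrained entropy accumulation theorem," arXiv:2502.02563 (2025).
19. A. R. Barron and T. M. Cover, IEEE Trans. Inf. Theory **37**, 1034 (1991).
20. K. P. Koo, A. B. Tveten, and A. Dandridge, Appl. Phys. Lett. **41**, 616 (1982).
21. J. M. Renes, Phys. Rev. A **70**, 052314 (2004).
22. D. H. Mahler et al., Phys. Rev. Lett. **111**, 183601 (2013).
23. M. Tomamichel, *Quantum Information Processing with Finite Resources* (Springer, 2016), Chap. 5.
24. M. Müller-Lennert, F. Dupuis, O. Szehr, S. Fehr, and M. Tomamichel, J. Math. Phys. **54**, 122203 (2013).
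25. K. Horodecki, M. Horodecki, P. Horodecki, and J. Oppenheim, IEEE Trans. Inf. Theory **55**, 1898 (2009).
26. M. M. Wilde, M. Tomamichel, and M. Berta, IEEE Trans. Inf. Theory **63**, 1792 (2017), Lemmas 9 and 10.
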